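\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\ka}{{\mathcal A}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\kv}{{\mathcal V}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
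\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chd}{chd}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Finiteness of Harder--Narasimhan filtrations]{Finiteness of Harder--Narasimhan filtrations and cohomological rank functions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polarized surface carries a family of Bridgeland stability conditions
parametrized by the upper half plane. We show that every object of the
derived category has only finitely many Harder--Narasimhan filtrations in
this family. This has two consequences.
(1) The Chern degree functions of Lahoz and Rojas are piecewise quadratic
with finitely many pieces. (2) The same holds for the cohomological rank
functions of Jiang and Pareschi on every abelian surface.
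\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective surface with an ample divisor $H$.
To each point $z=\beta+i\alpha$ of the upper half plane $\IH$, Bridgeland
\cite{Br2} and Arcara--Bertram \cite{AB} attach a stability condition
$\sigma_z$ on $\kd^b(X)$. Its heart is a tilt $\Coh^\beta(X)$ of the
category of coherent sheaves, and its central charge is
\[ Z_z(E)=-\int_X e^{-zH}\ch(E). \]
This family is known as the $(\alpha,\beta)$-plane.

Over a compact subset of $\IH$ an object has finitely many
Harder--Narasimhan filtrations, because of the support property. The support
property degenerates as $\alpha\to0$. The purpose of this paper is to control
the filtrations up to the boundary, where they compute invariants of
independent interest.

\subsection{Harder--Narasimhan filtrations}
The walls for a fixed Chern character are well understood \cite{Mac}. There
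can be infinitely many of them, accumulating at the boundary, and this
happens already on abelian surfaces \cite{YY}. For a fixed object there is a
further difficulty. Its factors can merge as well as split when $z$ moves, so
that no single Chern character governs the process. Our main result says that
the process is nevertheless finite.

\begin{thm*}[\ref{main}, \ref{walls}]
An object $F\in\kd^b(X)$ has only finitely many Harder--Narasimhan
filtrations with respect to the stability conditions $\sigma_z$, $z\in\IH$.
The filtration is locally constant outside finitely many geodesics of $\IH$.
\end{thm*}

The closest earlier work is that of Lahoz and Rojas \cite{LR}. They construct
Harder--Narasimhan filtrations at the rational points of the boundary, and
limit filtrations for $\alpha\to0$. At irrational points their results
require an additional hypothesis. The theorem shows that none is needed.

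\begin{cor*}[\ref{boundary}]
For every $\beta\in\IR$ and $F\in\Coh^\beta(X)$, the Harder--Narasimhan
filtration of $F$ in $\sigma_{\beta+i\alpha}$ is independent of $\alpha$ for
$0<\alpha\ll1$. Moreover, $F$ has a finite Harder--Narasimhan filtration for
the limit slope $\ch_2^\beta/H.\ch_1^\beta$.
\end{cor*}

The polarization has to be fixed in the theorem, cf.\ Example \ref{square}.

\subsection{Cohomological rank functions}
Let $(A,L)$ be a polarized complex abelian variety of dimension $g$ and
$F\in\kd^b(A)$. Building on work of Barja, Pardini and Stoppino \cite{BPS},
Jiang and Pareschi \cite{JP} introduced the \emph{cohomological rank functions}
\[ h^k_F(m/n)=n^{-2g}\,h^k(A,\,n_A^*F\otimes L^{mn}\otimes P),
\qquad P\in\mathrm{Pic}^0(A)\text{ general}. \]
They proved that these functions extend continuously to $\IR$ and are
polynomial on small intervals to the left and to the right of each rational
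number. Such intervals need not cover $\IR$, and they left open whether the
functions are piecewise polynomial.

Lahoz and Rojas \cite{LR} defined \emph{Chern degree functions} $\chd^k_F$ on
any polarized surface. They established the same two properties, and showed
that $\chd^k_F=h^k_F$ on abelian surfaces. Piecewise polynomiality remained
open in this setting too. We settle the problem for all surfaces.

\begin{thm*}[\ref{chd}, \ref{abelian}]
Let $F\in\kd^b(X)$ and $k\in\IZ$. There are finitely many real numbers
$x_1<\dots<x_s$, each of degree at most two over $\IQ$, such that $\chd^k_F$
is a rational polynomial of degree at most two on every component of
$\IR\setminus\{x_1,\dots,x_s\}$.

In particular, this holds for the cohomological rank functions on any
polarized abelian surface.
\end{thm*}

It follows that the basepoint-freeness threshold of a polarized abelian
surface is always rational or a quadratic irrational. In Picard rank one this
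threshold was computed by Rojas \cite{Ro}. Our method is specific to
dimension two, and we make no claim for $g\geq3$.

\subsection{Geodesics and t-structures}
The proof is organized around the geodesics of $\IH$. Each of them carries a
t-structure, which depends monotonically on both ends, and every step of a
Harder--Narasimhan filtration is a truncation for one of these t-structures.
This picture is not new. It is a form of the nesting of walls \cite{Mac} and
of the phase bounds of Li and Zhao \cite{LZ}, and it is developed
systematically by C.~Li \cite{Li}. We prove what we need in
section~\ref{sec:geodesics}.

Monotonicity reduces the theorem to the geodesics that end at one boundary
point $\beta$. The new step, Proposition \ref{key}, deals with irrational
$\beta$. If the truncations did not stabilize, we would obtain an infinite
chain of subquotients whose discriminants converge. Discriminants are
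discrete, and this forces almost all the classes in the chain onto a single
isotropic line, which is impossible. Discreteness of the discriminant was used
by Bayer, Macr\`i and Stellari \cite{BMS} to terminate a sequence of
wall-crossings along which it decreases. Here convergence takes the place of
that monotonicity.

\subsection{Notation}
We follow \cite{Br1}. A stability condition on a triangulated category $\kd$
is written $\sigma=(Z,\kp)$ and is assumed to be locally finite. For an
object $E\neq0$ we denote by $\phi^-(E)\leq\phi^+(E)$ the extremal phases of
its Harder--Narasimhan factors $E_j$, and by $m(E)=\sum|Z(E_j)|$ its mass.
These are continuous functions on $\Stab(\kd)$, and the continuity of
$\phi^\pm(E)$ is uniform in $E$ \cite[Prop.\ 8.1]{Br1}.

We describe a t-structure by its aisle, such as $\ku=\kp(>\phi)$. Its right
orthogonal is $\ku^\perp=\kp(\leq\phi)$ and its heart is
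$\ku\cap\ku[1]^\perp$. Truncations and filtrations of $F$ are regarded as
objects over $F$, up to isomorphism. On a polarized surface we write
$\ch^\beta=e^{-\beta H}\ch$.

\section{Quadratic families of stability conditions}

In this section we isolate the properties of the $(\alpha,\beta)$-plane that
enter the proof. The resulting notion has more symmetries than the geometric
example, and we will use them.

\subsection{Definition of quadratic families}
Given a real polynomial $p$ of degree at most two and $\beta\in\IR$, we write
\[ p(\beta+x)=d_\beta-c_\beta\,x+\half r\,x^2 . \]
The number $r$ and the discriminant $\Delta=c_\beta^2-2r d_\beta$ do not
depend on $\beta$.

\begin{defn}\label{family}
A \emph{quadratic family} on $\kd$ consists of a homomorphism $E\mapsto p_E$
from $K(\kd)$ to the polynomials of degree at most two, and a continuous map
$\IH\to\Stab(\kd)$, $z\mapsto\sigma_z=(Z_z,\kp_z)$, such that
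\begin{enumerate}
\item there is an integer $N>0$ with $Np_E\in\IZ[x]$ for all $E$,
\item $Z_z(E)=-p_E(z)$, and
\item $\Delta(p_E)\geq0$ if $E$ is $\sigma_z$-semistable for some $z$.
\end{enumerate}
We call $p_E$ the \emph{class} of $E$, and write $r(E)$, $c_\beta(E)$,
$d_\beta(E)$ and $\Delta(E)$ for its invariants.
\end{defn}

In this notation
\begin{equation}\label{charge}
Z_{\beta+i\alpha}=-d_\beta+\half\alpha^2r+i\alpha\,c_\beta .
\end{equation}

\subsection{Construction on surfaces}
Let $(X,H)$ be a polarized surface, and let $\Coh^\beta(X)$ be the tilt of
$\Coh(X)$ at the torsion pair given by the conditions $\mu>\beta$ and
$\mu\leq\beta$ on the slope $\mu=H.\ch_1/H^2\ch_0$.

\begin{thm}[\cite{Br2}, \cite{AB}, cf.\ {\cite[Sec.\ 6]{MS}}]\label{existence}
The heart $\Coh^\beta(X)$ and the central charge $Z_z=-\int e^{-zH}\ch$
define a stability condition $\sigma_z$ which depends continuously on
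$z=\beta+i\alpha\in\IH$. Its semistable objects satisfy
$(H.\ch_1)^2-2H^2\ch_0\ch_2\geq0$.
\end{thm}

Hence $p_E(x)=\ch_2^x(E)$ defines a quadratic family on $\kd^b(X)$, with
$N=2$ and
\[ r=H^2\ch_0,\qquad c_\beta=H.\ch_1^\beta,\qquad d_\beta=\ch_2^\beta . \]

\subsection{Symmetries}\label{symmetries}
There are two ways to obtain new quadratic families from a given one.

Let $g=\left(\begin{smallmatrix}*&*\\u&v\end{smallmatrix}\right)\in SL_2(\IZ)$.
Put $p^g_E(x)=(ux+v)^2p_E(gx)$, which preserves $N$ and $\Delta$, and
\[ \kp^g_z(\phi)=\kp_{gz}\big(\phi-\tfrac2\pi\arg(uz+v)\big) \]
for a continuous branch of the argument. This is a quadratic family, and its
Harder--Narasimhan filtrations at $z$ are those of $\sigma_{gz}$.

The \emph{dual family} lives on the opposite category $\kd^{op}$. It is given by
\[ p^{op}_E(x)=p_E(-x),\qquad \kp^{op}_z(\phi)=\kp_{-\bar z}(-\phi). \]
Indeed, $-p_E(-z)$ is the complex conjugate of $Z_{-\bar z}(E)$.

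\section{Geodesics and t-structures}\label{sec:geodesics}

We fix a quadratic family on $\kd$ for this section and the next. Our goal
here is to attach a t-structure to each geodesic and to describe the
truncations of an object.

\subsection{The t-structure of a geodesic}
Let $\kg=\{(a,b)\in\IR^2\,|\,a<b\}$. We identify $\gamma=(a,b)\in\kg$ with
the semicircle in $\IH$ that joins $a$ to $b$, and order $\kg$ by
\[ (a,b)\leq(a',b')\iff a\leq a'\text{ and }b\leq b'. \]
To $\gamma$ we associate the linear form
\[ L_\gamma(p_0+p_1x+p_2x^2)=p_0+\half(a+b)\,p_1+ab\,p_2 . \]
Its kernel is spanned by $(x-a)^2$ and $(x-b)^2$. For every $\beta\in\IR$ we have
\begin{equation}\label{Lformula}
L_\gamma=d_\beta-\nu\,c_\beta-w\,r,\qquad
\nu=\half(a+b)-\beta,\quad w=\half(\beta-a)(b-\beta).
\end{equation}
The point $z=\beta+i\alpha$ lies on $\gamma$ if and only if $w=\half\alpha^2$.
In this case define $\phi=\phi(\gamma,z)\in(0,1)$ by
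$-\cot(\pi\phi)=\nu/\alpha$. Then \eqref{charge} gives
\begin{equation}\label{Lphase}
\im(e^{-i\pi\phi}Z_z)=\sin(\pi\phi)\,L_\gamma .
\end{equation}
For fixed $z$, the phase $\phi(\gamma,z)$ increases strictly with the center
$\half(a+b)$ and takes every value in $(0,1)$. At the top point
\[ z_\gamma=\half(a+b)+\tfrac i2(b-a) \]
of $\gamma$ it equals $\half$.

\begin{defn}
For $\gamma\in\kg$ and $\beta\in\IR$ we set
\[ \ku_\gamma=\kp_{z_\gamma}(>\half),\qquad \kv_\beta=\kp_{\beta+i}(>0). \]
The heart of $\kv_\beta$ is denoted by $\ka_\beta$, and its cohomology
functors by $H^k_\beta$.
\end{defn}

On a surface $\ka_\beta=\Coh^\beta(X)$. In general, \eqref{charge} shows that
$c_\beta\geq0$ on $\ka_\beta$.

The next lemma is a variant of \cite[Lem.\ 6.4]{Br1}.

\begin{lem}\label{constant}
Let $\sigma=(Z,\kp)$ and $\sigma'=(Z',\kp')$ be stability conditions such
that the phases $\phi^\pm(E)$ differ by less than $\frac14$ for all $E\ne0$.
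If $\im Z'$ is a positive multiple of $\im Z$, then $\kp(>0)=\kp'(>0)$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove one inclusion. Suppose that $E\in\kp(>0)$
does not lie in $\kp'(>0)$. Its last $\sigma'$-factor $B$ has phase in
$(-\frac14,0]$, and $\Hom(E,B)\neq0$. Consider the triangle $B_1\to B\to B_2$
with $B_1\in\kp((0,\frac14))$ and $B_2\in\kp(\leq0)$. We have $B_1\neq0$,
since $\Hom(E,B_2)=0$. Thus $\im Z(B_1)>0$, and so $\im Z'(B_1)>0$.

As $B_1\in\kp'((-\frac14,\half))$, its first $\sigma'$-factor $C$ has
positive phase. Both $B$ and $B_2[-1]$ lie in $\kp'(\leq0)$. Hence
$\Hom(C,B_1)=0$, which is absurd.
\end{proof}

\begin{prop}\label{aisles}
Let $\gamma=(a,b)\in\kg$.
\begin{enumerate}
\item We have $\ku_\gamma=\kp_z(>\phi(\gamma,z))$ for all $z\in\gamma$, and
$\kv_\beta=\kp_{\beta+i\alpha}(>0)$ for all $\alpha>0$.
\item For each object $E$, the condition $E\in\ku_\gamma$ is open in $\gamma$.
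\item If $\gamma\leq\gamma'$, then $\ku_{\gamma'}\subset\ku_\gamma$.
\item If $a\leq\beta\leq b$, then $\kv_\beta[1]\subset\ku_\gamma\subset\kv_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Ad 1) By \eqref{Lphase} and Lemma \ref{constant}, applied to the rotated
stability conditions, the aisle $\kp_z(>\phi(\gamma,z))$ is locally constant
in $z\in\gamma$. For the second claim use
$\im Z_{\beta+i\alpha}=\alpha c_\beta$.

Ad 2) This is the continuity of $\phi^-(E)$.

Ad 3) Write $\gamma'=(a',b')$. If $a<a'<b<b'$, the two semicircles meet in a
point $z$. There $\phi(\gamma,z)<\phi(\gamma',z)$, so the claim follows from
(1). If $a<a'$ and $b<b'$, we reduce to this case by subdividing the line
segment from $\gamma$ to $\gamma'$ in $\kg$. In general, let
$E\in\ku_{\gamma'}$. By (2) we have
$E\in\ku_{(a'+\eta,b'+\eta)}\subset\ku_\gamma$ for small $\eta>0$.

Ad 4) If $a<\beta<b$, apply (1) at the point of $\gamma$ above $\beta$.
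In general, an object $E\in\ku_\gamma$ lies in
$\ku_{(a-1,b+\eta)}\subset\kv_\beta$ for small $\eta>0$, by (2) and (3).
Now let $E\in\kv_\beta[1]$. Then $E\in\kp_z(>1)$ for $z=\beta+\eta+i$ and
small $\eta>0$. This point lies on $\gamma'=(\beta,\beta+\eta+\eta^{-1})$,
and $\gamma'\geq\gamma$ if $\eta$ is small. Hence
$E\in\ku_{\gamma'}\subset\ku_\gamma$.
\end{proof}

\subsection{Truncations}
For $F\in\kd$ we denote by $F_\gamma\to F$ the truncation with
$F_\gamma\in\ku_\gamma$ and cone in $\ku_\gamma^\perp$.

\begin{lem}\label{truncations}
Let $F\in\kd$.
\begin{enumerate}
\item If $\gamma'\geq\gamma$ is sufficiently close to $\gamma$, then
$F_{\gamma'}=F_\gamma$.
\item If $\gamma\leq\gamma'\leq\gamma''$ and $F_\gamma=F_{\gamma''}$, then
$F_{\gamma'}=F_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $F_\gamma\in\ku_{\gamma'}$, by Proposition \ref{aisles} (2) and
(3) respectively. The cone of $F_\gamma\to F$ lies in
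$\ku_\gamma^\perp\subset\ku_{\gamma'}^\perp$.
\end{proof}

\begin{rem}\label{reduction}
Let $a\leq\beta\leq b$. By Proposition \ref{aisles} (4), the t-structure of
$\gamma=(a,b)$ is the tilt of $\ka_\beta$ at the torsion pair
$(\ka_\beta\cap\ku_\gamma,\ \ka_\beta\cap\ku_\gamma^\perp)$.
If $F\in\ka_\beta$, then $F_\gamma\subset F$ is the torsion subobject. For
arbitrary $F$, let $F'$ be its truncation in $\kv_\beta$ and $G=H^0_\beta(F)$.
Then $F_\gamma$ is the fibre of $F'\to G/G_\gamma$. So $F_\gamma$ is
determined by the subobject $G_\gamma\subset G$.
\end{rem}

\begin{lem}\label{maximum}
Let $F\in\ka_\beta$.
\begin{enumerate}
\item If $\gamma=(a,b)$ satisfies $a\leq\beta\leq b$, then $F_\gamma$
maximizes $L_\gamma$ among the subobjects of $F$ in $\ka_\beta$.
\item Suppose that $\beta$ lies strictly between the ends of $\gamma$ and of
$\gamma'$. If $F_\gamma$ and $F_{\gamma'}$ have the same class, then
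$F_\gamma=F_{\gamma'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The torsion class is contained in $\kp_{z_\gamma}((\half,\frac32])$ and the
torsion-free class in $\kp_{z_\gamma}((-\half,\half])$. By \eqref{Lphase},
\begin{equation}\label{signs}
L_\gamma\geq0\ \text{ on }\ka_\beta\cap\ku_\gamma,\qquad
L_\gamma\leq0\ \text{ on }\ka_\beta\cap\ku_\gamma^\perp .
\end{equation}
Let $A\subset F$ and $A'=A\cap F_\gamma$. Then $A/A'$ is torsion-free and
$F_\gamma/A'$ is torsion. Therefore
$L_\gamma(A)\leq L_\gamma(A')\leq L_\gamma(F_\gamma)$, which proves (1).

If $a<\beta<b$, let $z$ be the point of $\gamma$ above $\beta$. The torsion
class is $\kp_z((\phi(\gamma,z),1])$, so $L_\gamma$ is positive on its
non-zero objects. Thus every subobject that maximizes $L_\gamma$ contains
$F_\gamma$. In (2) this gives $F_\gamma\subset F_{\gamma'}$, and we conclude
by symmetry.
\end{proof}

\begin{lem}\label{compact}
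Let $F\in\kd$. On a compact subset of $\kg$ the truncation $F_\gamma$ takes
finitely many values.
\end{lem}

\begin{proof}
It suffices to treat a small neighborhood of a given geodesic, with center
$\beta$. The geodesics in this neighborhood meet the vertical line over
$\beta$ in a compact segment $K\subset\IH$. By Remark \ref{reduction} we may
assume that $F\in\ka_\beta$.

A non-zero real polynomial of degree at most two with $\Delta\geq0$ has no
root in $\IH$. So, for any norm, there is a constant $C$ with
$\|p\|\leq C|p(z)|$ for all such $p$ and all $z\in K$. Each $F_\gamma$ is a
step in the Harder--Narasimhan filtration of $F$ at some $z\in K$. Hence its
class has norm at most $C\max_{z\in K}m_z(F)$. Classes lie in a lattice, so
only finitely many occur. Now apply Lemma \ref{maximum} (2).
\end{proof}

\section{Truncations near the boundary}

In view of Lemma \ref{compact}, it remains to understand geodesics that
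shrink to a point $\beta$ of the boundary. We first treat those with one end
at $\beta$, then all short geodesics near $\beta$, and finally deduce the
main theorem.

\begin{conv}
In subsections \ref{ending} and \ref{short} we fix $\beta\in\IR$ and write
$\ka,c,d$ for $\ka_\beta,c_\beta,d_\beta$. We measure the ends of a geodesic
from $\beta$ and put
\[ F_{a,b}=F_{(\beta+a,\,\beta+b)} . \]
By \eqref{Lformula}, the corresponding linear form is $d-\nu c-wr$, with
$\nu=\half(a+b)$ and $w=-\half ab$.
\end{conv}

\subsection{Geodesics with a fixed end}\label{ending}

\begin{lem}\label{rank}
Let $F\in\ka$. Then $r(F_{a,b})$ is bounded from below on the set where
$|\nu|\leq1$ and $0\leq w<1$.
\end{lem}

\begin{proof}
Put $A=F_{a,b}$, and let $A'$ be the truncation for the geodesic with the
same $\nu$ and with $w=1$. By Lemma \ref{maximum},
\[ (d-\nu c-wr)(A)\geq(d-\nu c-wr)(A'),\qquad
(d-\nu c-r)(A')\geq(d-\nu c-r)(A). \]
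Adding these gives $r(A)\geq r(A')$. By Lemma \ref{compact} there are only
finitely many objects $A'$.
\end{proof}

\begin{prop}\label{key}
Let $F\in\kd$. There is an $\eps>0$ such that $F_{0,b}$ is independent of
$b\in(0,\eps]$, and $F_{a,0}$ is independent of $a\in[-\eps,0)$.
\end{prop}

For rational $\beta$ this is essentially the existence of boundary
Harder--Narasimhan filtrations proved in \cite{LR}.

\begin{proof}
By Remark \ref{reduction} we may assume that $F\in\ka$. Set
\[ F(\nu)=F_{0,2\nu}\ \text{ for }\nu>0,\qquad
F(\nu)=F_{2\nu,0}\ \text{ for }\nu<0 . \]
Let $\gamma(\nu)$ be the geodesic used here. Its linear form is $d-\nu c$,
and its top point is $\beta+\nu+i|\nu|$. The $F(\nu)$ form a decreasing chain
of subobjects of $F$, and for $s<t$ we have
\begin{equation}\label{between}
F(s)/F(t)\in\ka\cap\ku_{\gamma(s)}\cap\ku_{\gamma(t)}^\perp .
\end{equation}
By Lemmas \ref{truncations} and \ref{compact}, $F(\nu)$ is a right-continuous
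step function whose jumps form a closed discrete subset of
$\IR\setminus\{0\}$. Let $J$ be the set of jumps in $(-1,1)$. We have to show
that $J$ is finite.

\emph{Step 1: The graded pieces.}
For $\nu\in J$ put $E_\nu=F(\nu-\eta)/F(\nu)$, where $\eta>0$ is small. By
\eqref{between} and the continuity of $\phi^-$, the object $E_\nu$ is
semistable of phase $\half$ at the top point of $\gamma(\nu)$. Its central
charge there lies in $i\,\IR_{>0}$. Since $c_{\beta+\nu}=c-\nu r$, this means
\begin{equation}\label{pieces}
d(E_\nu)=\nu\,c(E_\nu),\qquad \nu\,r(E_\nu)<c(E_\nu).
\end{equation}
As $c\geq0$ on $\ka$, we also have
\begin{equation}\label{summable}
c(E_\nu)\geq0,\qquad \sum_{\nu\in J}c(E_\nu)\leq c(F).
\end{equation}

\emph{Step 2: Rational $\beta$.}
In this case $c$ takes values in a discrete subgroup of $\IR$. So
$c(E_\nu)=0$ for all but finitely many $\nu\in J$, and then
$\nu\,r(E_\nu)<0$. When $t$ crosses such a jump towards $0$, from either
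side, $r(F(t))$ drops by at least $1/N$. By Lemma \ref{rank} this happens
only finitely often.

From now on $\beta$ is irrational. If $c(E_\nu)=0$, then $r(E_\nu)=0$,
because $c=c_0-\beta r$ with $c_0$ and $r$ rational. This contradicts
\eqref{pieces}. Hence $c(E_\nu)>0$ for all $\nu\in J$.

\emph{Step 3: The growth of the rank.} We claim that
\begin{equation}\label{growth}
\lim_{t\to0}\ t\cdot r(F(t))=0 .
\end{equation}
When $t$ crosses $\nu\in J$ towards $0$, the number $r(F(t))$ changes by
$\mathrm{sgn}(\nu)\,r(E_\nu)$. This is less than $c(E_\nu)/|\nu|$ by
\eqref{pieces}. Together with Lemma \ref{rank} we obtain a constant $C$ such
that, for $0<|t|<1$,
\[ -C|t|\ \leq\ |t|\,r(F(t))\ \leq\ C|t|+
\sum_{\nu\in J,\ |\nu|\geq|t|}\frac{|t|}{|\nu|}\,c(E_\nu). \]
The last sum tends to zero by \eqref{summable} and dominated convergence.
This proves \eqref{growth}.

\emph{Step 4: The inner subquotients.}
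Suppose that $J$ is infinite. Enumerate it as $\nu_1,\nu_2,\dots$ with
$|\nu_1|\geq|\nu_2|\geq\dots$, so that $\nu_k\to0$. Write $E_k=E_{\nu_k}$.
Choose $s_k<0<t_k$ with
\[ \half|\nu_k|\leq|s_k|,\,t_k\leq2|\nu_k| \]
such that the jumps in $(s_k,t_k]$ are exactly $\nu_k,\nu_{k+1},\dots$.
Put $M_k=F(s_k)/F(t_k)$. Then
\begin{equation}\label{recursion}
p_{M_k}=p_{E_k}+p_{M_{k+1}},
\end{equation}
and \eqref{growth} gives
\begin{equation}\label{small}
\nu_k\,r(M_k)\to0,\qquad \nu_k\,r(E_k)\to0 .
\end{equation}
The numbers $c(M_k)$ decrease to a limit $\kappa\geq0$. Thus
\[ c(M_k)=\kappa+\eps_k,\qquad\text{where}\quad
\eps_k=\sum_{j\geq k}c(E_j)>0,\quad \eps_k\to0 . \]
By \eqref{signs} and \eqref{between} we have
$s_k\,c(M_k)\leq d(M_k)\leq t_k\,c(M_k)$, so $d(M_k)\to0$. Therefore
\eqref{pieces} and \eqref{recursion} yield
\[ d(M_k)=\sum_{j\geq k}\nu_j\,c(E_j),\qquad |d(M_k)|\leq|\nu_k|\,\eps_k . \]

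\emph{Step 5: Discriminants.}
By \eqref{small} and the last inequality, $2r(M_k)d(M_k)=\eps_k\theta_k$ with
$\theta_k\to0$. Hence
\[ \Delta(M_k)=\kappa^2+\eps_k\,(2\kappa+\eps_k-\theta_k). \]
This sequence converges to $\kappa^2$ and lies in $N^{-2}\IZ$. So it equals
$\kappa^2$ for large $k$. As $\eps_k>0$, we get $2\kappa+\eps_k-\theta_k=0$
for large $k$, and in the limit $\kappa=0$. Thus $\Delta(M_k)=0$ for large
$k$. Similarly,
\[ \Delta(E_k)=c(E_k)\,\big(c(E_k)-2\nu_k\,r(E_k)\big) \]
tends to zero, and so it vanishes for large $k$.

For large $k$, the three classes in \eqref{recursion} are therefore isotropic
for $\Delta$. They are non-zero, since $c$ is positive on them. A
non-degenerate ternary form has no totally isotropic plane, so they are
proportional. In particular, $p_{E_k}$ and $p_{E_{k+1}}$ are both
proportional to $p_{M_{k+1}}$. Comparing the ratios $d/c$ gives
$\nu_k=\nu_{k+1}$, a contradiction.
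\end{proof}

\subsection{Short geodesics}\label{short}

\begin{prop}\label{local}
Let $F\in\kd$. There is a $\delta>0$ such that $F_{a,b}$ takes finitely many
values for $-\delta<a<b<\delta$.
\end{prop}

\begin{proof}
Choose $\eps<1$ as in Proposition \ref{key}. That proposition covers the
geodesics with $b=0$. Three cases remain.

\emph{Case 1: $0\leq a<b$.}
By Lemma \ref{truncations} (1) there is a $\delta\in(0,\eps)$ with
$F_{\delta,\eps}=F_{0,\eps}$. If $0\leq a<b<\delta$, then
\[ (0,b)\leq(a,b)\leq(\delta,\eps)\qquad\text{and}\qquad
F_{0,b}=F_{\delta,\eps}. \]
So $F_{a,b}=F_{0,\eps}$ by Lemma \ref{truncations} (2).

\emph{Case 2: $a<b<0$.}
Apply Case 1 to the dual family, the point $-\beta$ and the object $F[-1]$.
After shrinking $\delta$, we find that the triangle
\[ G\to F\to G',\qquad G\in\kp_{z_\gamma}(\geq\half),\quad
G'\in\kp_{z_\gamma}(<\half), \]
is the same for all $\gamma=(\beta+a,\beta+b)$ with $-\delta<a<b<0$.

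Outside a countable union of curves in $\kg$, the form $L_\gamma$ vanishes on
no non-zero class. For such $\gamma$ there is no semistable object of phase
$\half$ at $z_\gamma$, and hence $F_\gamma=G$. By Lemma \ref{truncations} (1)
this equality extends to all $\gamma$ in the region.

\emph{Case 3: $-\eps<a<0<b<\eps$.}
We may assume that $F\in\ka$. Put $F^+=F_{0,\eps}$, $F^-=F_{-\eps,0}$ and
$A=F_{a,b}$, so that $F^+\subset A\subset F^-$. By Lemma \ref{maximum} (2) it
suffices to bound $r(A)$, $c(A)$ and $d(A)$.

The subobject $F^+$ maximizes $d-tc$ for all small $t>0$, and $F^-$ does so
for all small $t<0$. Letting $t\to0$, we see that both maximize $d$. Since
$A$ maximizes $d-\nu c-wr$, we obtain
\[ w\,\big(r(A)-r(F^\pm)\big)\ \leq\ -\nu\,\big(c(A)-c(F^\pm)\big). \]
The right hand side is non-positive for $F^+$ if $\nu\geq0$, and for $F^-$ if
$\nu\leq0$. As $w>0$, it follows that $r(A)\leq\max\{r(F^+),r(F^-)\}$. A
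lower bound for $r(A)$ is given by Lemma \ref{rank}. Finally,
\[ 0\leq c(A)\leq c(F),\qquad \nu\,c(A)+w\,r(A)\leq d(A)\leq d(F^+), \]
where the lower bound for $d(A)$ is \eqref{signs}.
\end{proof}

\subsection{Finiteness theorem}

\begin{thm}\label{main}
Let $(\sigma_z)_{z\in\IH}$ be a quadratic family on $\kd$, and let $F\in\kd$.
The truncations of $F$ for the t-structures $\kp_z(>\phi)$, with $z\in\IH$
and $\phi\in\IR$, form a finite set. In particular, $F$ has only finitely
many Harder--Narasimhan filtrations in the family.
\end{thm}

\begin{proof}
Fix $R>0$ and consider the geodesics $\gamma=(a,b)$ with $-R\leq a<b\leq R$.
The triangle $-R\leq a\leq b\leq R$ is compact. So Lemma \ref{compact} and
Proposition \ref{local} show that $F[k]_\gamma$ takes finitely many values
for each $k\in\IZ$. Moreover,
\[ (-R-1,-R)\leq\gamma\leq(R,R+1). \]
Hence $F[k]_\gamma$ is $0$ or $F[k]$ for large $|k|$, uniformly in $\gamma$.
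Thus $F$ has finitely many truncations for all the t-structures
$\ku_\gamma[k]$ together.

Now let $(z,\phi)$ be arbitrary. The kernel of $\im(e^{-i\pi\phi}Z_z)$ is
spanned by $(x-a)^2$ and $(x-b)^2$ for a unique pair of distinct points
$a,b\in\IP^1(\IR)$, where $(x-\infty)^2$ stands for $1$. We call them the ends
of $(z,\phi)$. If $\phi\in\IZ$, the ends are $\re z$ and $\infty$. Otherwise
they are finite by \eqref{Lphase}, and $\kp_z(>\phi)$ is a shift of
$\ku_{(a,b)}$ by Proposition \ref{aisles} (1).

We have therefore shown finiteness for the pairs $(z,\phi)$ whose ends avoid
a given neighborhood of $\infty$. The ends are equivariant for the action of
$SL_2(\IZ)$ from subsection \ref{symmetries}. Applying the above to the
transformed families, we get the same statement with $0$ or $1$ in place of
$\infty$. Choose disjoint neighborhoods of these three points. The two ends
of any pair avoid one of them, and the first claim follows.

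The second follows because a Harder--Narasimhan filtration is determined by
the truncations that occur in it.
\end{proof}

\begin{cor}\label{walls}
There are finitely many geodesics $W_1,\dots,W_n\subset\IH$, possibly
vertical, with the following property. The Harder--Narasimhan filtration of
$F$ is constant on every connected set $T\subset\IH$ which, for each $j$, is
contained in $W_j$ or disjoint from it.
\end{cor}

\begin{proof}
Let $S$ be the finite set of classes of all factors of $F$. For $p,q\in S$,
the function $\alpha^{-1}\im\big(p(z)\overline{q(z)}\big)$ is a real linear
combination of $1$, $\beta$ and $|z|^2$. Its zero set is empty, a geodesic,
or all of $\IH$. Let the $W_j$ be the geodesics that arise in this way.

We claim that the locus in $T$ where a given filtration is the
Harder--Narasimhan filtration is closed. Let $z_k\to z$ in $T$, with all $z_k$
in this locus. The factors are semistable at $z$, with weakly decreasing
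phases. If two of these phases are equal, then the two central charges are
proportional over $\IR$ on all of $T$. The difference of the phases at $z_k$
is then a positive integer, and it cannot tend to zero. This proves the claim.

By Theorem \ref{main}, finitely many of these disjoint closed sets cover $T$.
Since $T$ is connected, there is only one.
\end{proof}

We return to a polarized surface $(X,H)$. For $0\neq E\in\Coh^\beta(X)$
define the limit slope $\nu_\beta(E)=d_\beta(E)/c_\beta(E)$, which is
$+\infty$ if $c_\beta(E)=0$. We call $E$ \emph{$\nu_\beta$-semistable} if
$\nu_\beta(A)\leq\nu_\beta(E)$ for all subobjects $A\neq0$.

\begin{cor}\label{boundary}
Let $\beta\in\IR$ and $F\in\Coh^\beta(X)$. The Harder--Narasimhan filtration
of $F$ in $\sigma_{\beta+i\alpha}$ is independent of $\alpha$ for
$0<\alpha\ll1$. Moreover, $F$ has a finite filtration with
$\nu_\beta$-semistable factors of strictly decreasing slope.
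\end{cor}

\begin{proof}
A geodesic either contains the vertical line over $\beta$ or meets it at most
once. So Corollary \ref{walls} gives the first claim. The phase in
$\sigma_{\beta+i\alpha}$ is an increasing function of
$(d_\beta-\half\alpha^2r)/c_\beta$. Letting $\alpha\to0$, we see that the
factors of the limit filtration are $\nu_\beta$-semistable with weakly
decreasing slopes. It remains to combine the factors of equal slope.
\end{proof}

\begin{ex}\label{square}
Theorem \ref{main} does not extend to the whole stability manifold. Let $X$
be the square of an elliptic curve. Let $C$ and $C'$ be the two axes through
the origin $o$, and put $H=2C+C'$. Consider the sequence
\[ 0\to\ko_X(-C)\to I_o\to\ko_C(-o)\to0 \]
in $\Coh^{-1}(X)$. The outer terms are simple sheaves with two-dimensional
$\Ext^1$. On an abelian surface such sheaves are stable in every numerical
stability condition \cite{HMS}. At $z=-1+i\alpha$ their slopes
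$(d_{-1}-\half\alpha^2r)/c_{-1}$ are $(1-2\alpha^2)/3$ and $0$. So for
$\alpha^2<\half$ this is the Harder--Narasimhan filtration of $I_o$.

The group $GL_2(\IZ)$ acts on $X$ and preserves $I_o$, and the orbit of $C$
is infinite. Hence $I_o$ has infinitely many Harder--Narasimhan filtrations
once the polarization is allowed to vary.
\end{ex}

\section{Chern degree functions}

In this section we express the Chern degree functions as boundary values of
continuous functions on $\IH$, and then apply Theorem \ref{main}.

\subsection{Definition of Chern degree functions}
Let $(X,H)$ be a polarized surface and $\beta\in\IR$. For
$E\in\Coh^\beta(X)$ put
\[ e_\beta(E)=\sup\{\ch_2^\beta(A)\,|\,A\subset E\text{ in }\Coh^\beta(X)\}. \]
The supremum is attained by the part of positive slope in the filtration of
Corollary \ref{boundary}, by the argument of Lemma \ref{maximum} (1). So, for
rational $\beta$, the following is the definition of \cite{LR}.

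\begin{defn}
The \emph{Chern degree functions} of $F\in\kd^b(X)$ are given by
\[ \chd^k_F(-\beta)=e_\beta(H^k_\beta F)+e_\beta(H^{k-1}_\beta F)
-\ch_2^\beta(H^{k-1}_\beta F). \]
\end{defn}

Every $z=\beta+i\alpha\in\IH$ is the top point of a unique $\gamma\in\kg$.
We write $F_z=F_\gamma$ and $L_z=L_\gamma=d_\beta-\half\alpha^2r$, and define
\[ f^k_F(z)=L_z(F[k]_z)+L_z(F[k-1]_z). \]

\begin{lem}\label{extension}
The function $f^k_F$ is continuous on $\IH$, and for all $\beta\in\IR$ we have
\[ \lim_{\alpha\to0}f^k_F(\beta+i\alpha)=\chd^k_F(-\beta). \]
\end{lem}

\begin{proof}
We show that $z\mapsto L_z(F_z)$ is continuous for every $F$. By Theorem
\ref{main} it suffices to consider a sequence $z_n\to z$ for which
$F_{z_n}=G$ is constant. Then $G\in\kp_z(\geq\half)$, and the cone of
$G\to F$ lies in $\kp_z(\leq\half)$. Hence $F_z=G_z$, and the cone of
$G_z\to G$ lies in $\kp_z(\half)$, where $L_z$ vanishes. Therefore
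$L_{z_n}(G)\to L_z(G)=L_z(F_z)$.

By Remark \ref{reduction} we have
\[ L_z(F[k]_z)=L_z\big((H^k_\beta F)_z\big)+\sum_{j<0}(-1)^jL_z(H^{k+j}_\beta F). \]
Adding the same formula for $k-1$ gives
\[ f^k_F(z)=L_z\big((H^k_\beta F)_z\big)+L_z\big((H^{k-1}_\beta F)_z\big)
-L_z(H^{k-1}_\beta F). \]
For $E\in\Coh^\beta(X)$, the subobject $E_z$ maximizes
$d_\beta-\half\alpha^2r$, and $r(E_z)$ is bounded by Theorem \ref{main}. So
$L_z(E_z)\to e_\beta(E)$ as $\alpha\to0$.
\end{proof}

\subsection{Piecewise polynomiality}

\begin{thm}\label{chd}
Let $F\in\kd^b(X)$ and $k\in\IZ$. The function $\chd^k_F$ is continuous on
$\IR$. There is a finite set $\Sigma$ of real numbers of degree at most two
over $\IQ$ such that, on each component of $\IR\setminus\Sigma$, it is a
polynomial of degree at most two with coefficients in $\half\IZ$.
\end{thm}

\begin{proof}
By Theorem \ref{main} there is a finite set $S$ of classes such that, for
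every $z\in\IH$, we have $f^k_F(z)=L_z(p)$ for some $p\in S$. Let $\Sigma'$
be the set of real roots of the polynomials $p-q$ with $p\neq q$ in $S$. It
is finite and consists of numbers of degree at most two.

Fix $\beta_0\in\IR$, and choose disjoint open intervals around the distinct
values $p(\beta_0)$, $p\in S$. On a small half disc $D\subset\IH$ centered at
$\beta_0$, each $L_z(p)$ stays in the interval around $p(\beta_0)$. Since
$f^k_F$ is continuous and $D$ is connected, all the classes $p$ that occur on
$D$ have the same value at $\beta_0$. By Lemma \ref{extension}, the function
$\beta\mapsto\chd^k_F(-\beta)$ is therefore continuous at $\beta_0$.

If $\beta_0\notin\Sigma'$, only one class $p$ occurs on $D$. Then
$\chd^k_F(-\beta)=p(\beta)$ near $\beta_0$. This polynomial is locally
constant on $\IR\setminus\Sigma'$, and hence constant on each component. We
take $\Sigma=-\Sigma'$.
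\end{proof}

\begin{rem}
By continuity, our definition agrees at irrational points with the extension
constructed in \cite{LR}. If the polynomial changes at an irrational point,
then $\chd^k_F$ is not differentiable there. Indeed, a double root of a
non-zero rational quadratic polynomial is rational.
\end{rem}

\subsection{Abelian surfaces}
Let $(A,L)$ be a polarized complex abelian surface. We use the following
comparison theorem.

\begin{thm}[Lahoz--Rojas \cite{LR}]\label{comparison}
For all $F\in\kd^b(A)$, $k\in\IZ$ and $x\in\IQ$ we have
$h^k_F(x)=\chd^k_F(x)$.
\end{thm}

The \emph{basepoint-freeness threshold} of $L$, introduced in \cite{JP}, is
the infimum of the numbers $x\geq0$ with $h^1_{I_o}(x)=0$. Here $I_o$ is the
ideal sheaf of the origin.

\begin{cor}\label{abelian}
Every cohomological rank function $h^k_F$ on a polarized abelian surface is
piecewise quadratic with finitely many pieces. The polynomials have rational
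coefficients. The break points, and the basepoint-freeness threshold of $L$,
have degree at most two over $\IQ$.
\end{cor}

\begin{proof}
The statements on $h^k_F$ follow from Theorems \ref{chd} and
\ref{comparison}. Let $\tau$ be the threshold. It is positive because
$h^1_{I_o}(0)=1$. Immediately to the left of $\tau$, the function $h^1_{I_o}$
is a non-zero rational polynomial of degree at most two. By continuity, this
polynomial vanishes at $\tau$.
\end{proof}

\end{document}
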